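\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\opt}{\mathrm{opt}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\btd}{\bigtriangledown}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\title{Equitable Owen Set Imputations: Faster Algorithms\\ and an Equivalence with Linear Programming}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Owen set of a combinatorial game consists of the core imputations that come from optimal dual solutions. Gangam, Garg, Shahkar and Vazirani showed how to find its leximin and leximax imputations in polynomial time for the max-flow, MST and $b$-matching games. They used the ellipsoid method for the MST game and asked for a combinatorial algorithm.

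We prove that any such algorithm would solve every linear program. An LP of bit size $L$ reduces to an undirected MST game with $O(L)$ edges and polynomially bounded costs, and a solution can be read off either equitable imputation. Testing membership in the Owen set is just as hard, and so is estimating one agent's equitable share to within $0.5\%$. On the other hand, we give a combinatorial FPTAS for the max-min and min-max shares whose output lies exactly in the Owen set, and hence in the core.

For the other two games we give one deterministic combinatorial algorithm with running time $\widetilde O(mn)$. The previous bounds were $O(mn^2)$ for max-flow and $m^{2+o(1)}$ for $b$-matching.
\end{abstract}

\section{Introduction}
\label{sec:intro}

When several agents build a network together, they must agree on how to divide its cost or its profit. A division in the \emph{core} is stable, since no group of agents does better on its own. Stability says little about individuals, however, and a core imputation may leave the entire cost to one agent. Vazirani \cite{Vaz} therefore proposed to choose the \emph{leximin} or the \emph{leximax} imputation. These two are called \emph{equitable}.

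Gangam, Garg, Shahkar and Vazirani \cite{GGSV} took up this proposal for the max-flow, MST and $b$-matching games. In all three, equitable imputations of the whole core are NP-hard to find \cite{GGSV,GTV}. They turned to the \emph{Owen set}, the part of the core obtained from optimal dual solutions, and computed its equitable imputations in polynomial time. Their algorithms for max-flow and $b$-matching are combinatorial. For the MST game and its directed version, the min-cost branching game, they rely on the ellipsoid method. They left two open problems for this game: to test membership in the Owen set combinatorially, and to find the equitable imputations combinatorially.

Since a minimum spanning tree is found greedily, one might expect this game to be the easiest of the three. We show that both problems contain all of linear programming. We also show what combinatorial methods can still achieve for this game, and we speed up the algorithms for the other two. Below, $n$ and $m$ are the numbers of vertices and edges.

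\medskip\noindent{\bf Results and key ideas:}
\begin{enumerate}
\item For the undirected MST game, testing Owen set membership, computing the max-min or min-max share, and finding either equitable imputation are all as hard as general linear programming, under reductions that produce graphs of linear size (Theorem~\ref{thm:hard}). The equitable imputations remain this hard to approximate within a fixed relative error. The key step is a family of games whose Owen sets we determine exactly, and which encode arbitrary $0/1$ packing constraints. Conversely, the problems reduce to LPs of polynomial size, and can be solved in strongly polynomial time (Theorem~\ref{thm:strong}).

\item For the MST and branching games, we give a combinatorial FPTAS for the max-min and min-max shares (Theorem~\ref{thm:fptas}). Only the fairness objective is approximated: the output recovers the exact cost and satisfies every core constraint. The key step is a lemma that repairs a nearly optimal dual solution into an optimal one while hardly changing who pays what.

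\item For the max-flow game, we find the leximin Owen set imputation in time $O(mn\log n)$ and the leximax one in time $O(n(m+n\log n)\log n)$ (Theorem~\ref{thm:flow}). The bound in \cite{GGSV} is $O(mn^2)$.

\item For the $b$-matching game, we find both imputations in time $O(n(m+n\log n)\log n)$ (Theorem~\ref{thm:bmatch}). The bound in \cite{GGSV} is $m^{2+o(1)}$. This result and the previous one come from the same algorithm. It repeatedly fixes the potentials along a critical cycle, and finds that cycle at a nearly linear cost per vertex fixed.
\end{enumerate}

\subsection{Background information}

The word \emph{combinatorial} has no agreed formal definition. In \cite{Vaz} it means that the algorithm does not call an LP solver. For this reason we do not claim an unconditional impossibility result. We prove that any exact algorithm for the MST problems becomes a general LP solver after an elementary rewriting of its input. Strongly polynomial algorithms for general LPs were announced this year, see \cite{LP26}, but to our knowledge no combinatorial polynomial time algorithm is known; see the discussion in \cite{USO26}. The open problems of \cite{GGSV} are equivalent to finding one.

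\section{Related Works}
\label{sec:related}

The Owen set goes back to Owen's work on linear production games \cite{Owen}. We use the definitions of \cite{GGSV}, whose running times are the best we know of for these games. For the assignment game, which is the $b$-matching game with $b\equiv1$, the current version of \cite{Vaz} states a bound of $O(mn^3)$.

Faigle, Kern, Fekete and Hochst\"attler \cite{FKFH} proved that testing core membership in MST games is co-NP-hard. Dvo\v{r}\'ak, Kakatelis and Knop \cite{DKK} recently studied its parameterized complexity. The closest result to our Theorem~\ref{thm:hard} is in \cite{GGSV}. It reduces fractional set cover to a more general problem than the one left open, in which the graph is directed and the minimum share is taken over a prescribed subset of the agents. Our reduction applies to the original problem on undirected graphs. Its layered graph, zero-cost copies of vertices and extra root edge are adapted from the constructions of \cite{FKFH,GGSV}. Rewriting an LP with unit coefficients by binary expansion is a standard step. It was used for two-commodity flow by Itai \cite{Itai} and by Ding, Kyng and Zhang \cite{DKZ}, and for LP relaxations of NP-hard problems by Pr\r{u}\v{s}a and Werner \cite{PW}.

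The compact LP of Section~\ref{sec:exact} is the dual of Wong's flow formulation \cite{Wong}. Tamir \cite{Tamir} used compact formulations to obtain core imputations of network design games. Our approximation scheme calls the packing algorithm of Garg and K\"onemann \cite{GK}. By itself, that algorithm recovers only a fraction of the cost, so it does not give an imputation.

Fixing one extremal path at a time is the method of \cite{GGSV} for the max-flow game. It appeared earlier in work of Lazarus et al.\ \cite{LLPSU}. Kyng, Rao, Sachdeva and Spielman \cite{KRSS} used it to compute lex-minimal Lipschitz extensions, a close relative of our problem, in \emph{expected} time $O(n(m+n\log n))$; see also \cite{KRS} for acyclic graphs. Our algorithm is deterministic. In place of random sampling it uses Megiddo's parametric search \cite{Meg}, stopped early so that its cost can be charged to the vertices that get fixed.

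\section{Preliminaries}
\label{sec:prelim}

Inputs are rational, and running times count arithmetic operations and comparisons. Input graphs are simple and have no isolated vertices. We write $x(S)=\sum_{i\in S}x_i$ and $a^+=\max\{a,0\}$.

\begin{definition}
Let $P\subseteq\R^k$ be a non-empty polytope. Its \emph{leximin} point is the one whose coordinates, sorted in increasing order, form the lexicographically largest list. Its \emph{leximax} point is the one whose coordinates, sorted in decreasing order, form the lexicographically smallest list.
\end{definition}

Both points exist by compactness and are unique by convexity \cite{Vaz,GGSV}. We use three immediate facts. Coordinates that are constant on $P$ can be ignored. The leximax point of $P$ is the negative of the leximin point of $-P$. Finally, moving a small amount from one coordinate to a strictly smaller one improves a point in both orders. We call this an \emph{equalizing transfer}; neither equitable point admits one inside $P$.

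\subsection{The games and their Owen sets}

An \emph{imputation} divides the optimal value of the underlying problem among the agents in non-negative shares. It is in the \emph{core} if no coalition receives less profit, or pays more cost, than it would on its own. Each Owen set below is contained in the core \cite{GGSV}.

\subsubsection{Max-flow game}
The agents are the edges of a digraph with source $s$, sink $t$ and positive capacities $c$. They share the value of a maximum flow. The dual LP minimizes $\sum c_{ij}\delta_{ij}$ subject to $\delta_{ij}\ge\pi_i-\pi_j$, $\pi_s-\pi_t\ge1$ and $\delta,\pi\ge0$. The Owen set consists of the vectors $(c_{ij}\delta_{ij})$ given by its optimal solutions.

\subsubsection{MST game and min-cost branching game}
We are given a digraph $(V,E)$ with costs $c\ge0$ and a root $r$ that every vertex can reach. The agents are $N=V\setminus\{r\}$; for this game we put $n=|N|$. A \emph{branching} is a spanning tree directed towards $r$. The agents share the minimum cost $\opt=\opt(c)$ of a branching. The MST game is the case in which each edge of an undirected graph is replaced by two opposite arcs of the same cost.

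Let $\btd(S)$ be the set of arcs leaving $S$. A \emph{split dual} $y$ has a variable $y(S,v)\ge0$ for each $v\in S\subseteq N$. Its \emph{value}, \emph{loads} and \emph{shares} are
\[
|y|=\sum_{S,v}y(S,v),\qquad \ell_y(e)=\sum_{S,v:\,e\in\btd(S)}y(S,v),\qquad p_y(v)=\sum_{S\ni v}y(S,v).
\]
It is \emph{feasible} if $\ell_y\le c$, and \emph{optimal} if also $|y|=\opt$. The Owen set is $\{p_y: y\text{ optimal}\}$.

Every branching $T$ leaves every non-empty $S\subseteq N$. So the \emph{excess}
\[
\ex_y(T)=\sum_{S,v}y(S,v)\,\bigl(|T\cap\btd(S)|-1\bigr)
\]
is a sum of non-negative terms, and every feasible $y$ satisfies
\begin{equation}\label{eq:weak}
c(T)\ \ge\ \ell_y(T)\ =\ |y|+\ex_y(T).
\end{equation}
In particular $|y|\le\opt$. If $y$ and $T$ are both optimal, we get complementary slackness: every arc of $T$ has load equal to its cost, and $T$ leaves $S$ exactly once whenever $y(S,v)>0$.

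The combinatorial algorithm of Edmonds and Fulkerson \cite{Edm,Ful} finds an optimal dual supported on at most $2n$ sets. Assigning each set to one of its members gives an optimal split dual with at most $2n$ positive variables.

\subsubsection{Max-weight bipartite \texorpdfstring{$b$}{b}-matching game}
The agents are the vertices of a bipartite graph $(U,V,E)$ with edge weights $w\ge0$ and positive integer vertex capacities $b$. They share the maximum weight of a $b$-matching, in which edges may be repeated. The dual LP minimizes $\sum_{i\in U}b_iu_i+\sum_{j\in V}b_jv_j$ subject to $u_i+v_j\ge w_{ij}$ and $u,v\ge0$. The Owen set consists of the vectors $(b_iu_i,\,b_jv_j)$ given by its optimal solutions.

\medskip
The theorem marked $\dagger$ is proved in Appendix~\ref{app:proofs}.

\section{Computing leximin potentials}
\label{sec:potentials}

This section gives the algorithm used for both the max-flow and the $b$-matching game.

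\begin{definition}
A \emph{potential system} is a directed multigraph $H$ with a root $o$, and with numbers $d_e$ and $\tau_e\ge0$ on each arc. A \emph{potential} is a function $\varphi$ on the nodes with $\varphi_o=0$. The \emph{slack} of $e=(i,j)$ is $\sigma_e=d_e+\varphi_j-\varphi_i$. Arcs with $\tau_e=0$ are \emph{hard}, and $\varphi$ is \emph{feasible} if they all have non-negative slack. The other arcs are \emph{agent arcs}, and the \emph{value} of an agent arc is $\sigma_e/\tau_e$.
\end{definition}

The \emph{length} of $e$ at $\alpha\in\R$ is $d_e-\alpha\tau_e$. By the usual criterion for difference constraints, there is a feasible potential with all values at least $\alpha$ if and only if no cycle has negative length at $\alpha$.

\begin{theorem}\label{thm:potential}
Suppose we are given a potential system with at most $n$ nodes and at most $m$ arcs, where $m\ge n$, and a number $\bar\alpha$ such that:
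\begin{enumerate}[label=(\alph*),nosep]
\item the value vectors of the feasible potentials form a non-empty bounded set, and no value exceeds $\bar\alpha$;
\item either $H-o$ is acyclic, or all its arcs have non-negative length at $\bar\alpha$.
\end{enumerate}
Let $\Gamma=m$ in the acyclic case and $\Gamma=m+n\log n$ otherwise. Then the leximin value vector can be found by a deterministic strongly polynomial algorithm in time $O(n\Gamma\log m)$.
\end{theorem}

\subsection{High level ideas}

To \emph{pin} a node $i$ at $\beta$, add $\beta$ to $d_e$ on the arcs entering $i$, subtract $\beta$ on the arcs leaving $i$, and merge $i$ into $o$. This restricts us to potentials with $\varphi_i=\beta$ and preserves all their slacks. It preserves (b), and it preserves (a) if some feasible potential has $\varphi_i=\beta$.

Let $\alpha^*$ be the largest $\alpha$ at which no cycle is negative. A closed walk $C$ is \emph{critical} if $\tau(C)>0$ and $C$ has length zero at $\alpha^*$. The algorithm, shown in Figure~\ref{fig:alg}, repeatedly pins a critical cycle. We will see that a cycle with few arcs can be found quickly. A cycle with many arcs takes longer to find, but it also pins more nodes.

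\begin{figure}[ht]
\centering
\fbox{\begin{minipage}{0.93\textwidth}
\textbf{Repeat:}
\begin{enumerate}[nosep]
\item Record the value $d_e/\tau_e$ of each agent arc that is a loop, and delete all loops.
\item If no cycle is negative at $\bar\alpha$, give every remaining agent arc the value $\bar\alpha$ and \textbf{stop}.
\item Find a critical simple cycle $C$ through $o$ by Lemma~\ref{lem:cycle}. Then $\alpha^*=d(C)/\tau(C)$.
\item Pin the nodes of $C$ at the potentials that give each $e\in C$ the slack $\alpha^*\tau_e$.
\end{enumerate}
\end{minipage}}
\caption{Algorithm for the leximin value vector.}
\label{fig:alg}
\end{figure}

\subsection{Finding a critical cycle}

\begin{lemma}\label{lem:cycle}
Suppose (a) and (b) hold, $H$ has no loops, and some cycle is negative at $\bar\alpha$. Then a critical simple cycle through $o$ can be found in time $O(k\Gamma\log m)$, where $k$ is the number of arcs of the cycle returned.
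\end{lemma}

\begin{proof}
A feasible potential exists, so $\alpha^*$ is finite, and $\alpha^*<\bar\alpha$. By (b), at any $\alpha\le\bar\alpha$ every closed walk avoiding $o$ has non-negative length.

We can \emph{test} whether a given $\alpha$ is at most $\alpha^*$ in time $O(\Gamma)$. If $\alpha>\bar\alpha$, the answer is no. Otherwise we split $o$ into a source and a sink and check whether the shortest path between them is negative, using a topological order or Dijkstra's algorithm. Negative arcs at $o$ do no harm, since they can only be the first or last arc of the path.

For the analysis, fix $\hat\alpha\in(\alpha^*,\bar\alpha)$ very close to $\alpha^*$. Precisely, consider the lengths of all walks with at most $n$ arcs, including the empty walk, as affine functions of $\alpha$. We require that no two distinct such functions meet in $(\alpha^*,\hat\alpha]$. Then a closed walk with at most $n$ arcs is critical if and only if it is negative at $\hat\alpha$. Moreover, we can compare two of these functions at $\hat\alpha$ without knowing $\hat\alpha$. This is trivial if their slopes are equal. Otherwise they cross at some $\alpha_0$, and one test decides whether $\alpha_0\le\alpha^*$, which is equivalent to $\alpha_0<\hat\alpha$.

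We run the Bellman--Ford recurrence from $o$ at $\hat\alpha$. In round $h$ we find, for each node $j$, a shortest walk from $o$ to $j$ that has exactly $h$ arcs and does not visit $o$ in between, if there is one. We store its length function and its last arc. The previous round gives each node a list of candidates, at most $m$ in all, and we need the minimum of each list.

To find these minima, pair up the candidates within each list. Resolve the pairs of equal slope directly, and test the median of the crossing points of the other pairs. The answer also settles either all smaller crossing points or all larger ones. Thus at least half of the pairs are resolved, and we discard the loser of each. A list of size $z\ge1$ has at least $(z-1)/2$ pairs, so the sum of $z-1$ over the non-empty lists drops by at least a quarter. Hence a round takes $O(\log m)$ tests and $O(\Gamma\log m)$ time.

We stop at the first round $k$ in which the walk found from $o$ to $o$ is negative at $\hat\alpha$. Some simple cycle is negative at $\hat\alpha$, and it must contain $o$, so $k\le n$. If our walk repeated an inner node, removing the closed walk between the two visits would leave a negative walk from $o$ to $o$ with fewer arcs. This contradicts the choice of $k$. So the walk is a critical simple cycle.
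\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:potential}]
Let $\varphi$ be a feasible potential with the leximin value vector. We show by induction that $\varphi$ agrees with all pins. The deleted agent arcs have the same values under all potentials that agree with the pins made so far. So $\varphi$ is also leximin for the current system.

If we stop in Step 2, some feasible potential gives all remaining agent arcs a value of at least $\bar\alpha$. Then so does $\varphi$, and by (a) these values equal $\bar\alpha$. Otherwise the smallest remaining value under $\varphi$ is $\alpha^*$, so $\sigma_e\ge\alpha^*\tau_e$ on every remaining arc. The slacks on $C$ sum to $d(C)=\alpha^*\tau(C)$. Hence equality holds on each arc of $C$, and $\varphi$ agrees with the pins of Step 4.

Step 2 is one shortest path computation, as in the test above. An iteration whose cycle has $k\ge2$ arcs takes time $O(k\Gamma\log m)$ and removes $k-1\ge k/2$ nodes. The total time is therefore $O(n\Gamma\log m)$.

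Finally, let $D$ be a common denominator of the $\tau_e$. An iteration multiplies a common denominator of the $d_e$ by the integer $D\tau(C)$. Since $|\alpha^*\tau_e|\le|d(C)|$ on $C$, it multiplies $\max|d_e|$ by at most a polynomial in $n$. So all numbers have polynomial size.
\end{proof}

\section{Max-flow game}
\label{sec:flow}

\begin{theorem}\label{thm:flow}
The leximin Owen set imputation of the max-flow game can be computed in time $O(mn\log n)$, and the leximax one in time $O(n(m+n\log n)\log n)$. Both algorithms are deterministic, combinatorial and strongly polynomial.
\end{theorem}

\begin{proof}
Compute a maximum flow $f$ in time $O(mn)$ \cite{Orl13}. We may assume that its value $F$ is positive. Translating $\pi$ does not affect the shares, so we drop the constraint $\pi\ge0$ and put $\pi_t=0$. By complementary slackness, $(\delta,\pi)$ is then optimal if and only if
\[
\pi_s=1,\qquad \pi_i\le\pi_j\ \text{ for every residual arc }(i,j)\text{ of }f,\qquad \delta_{ij}=(\pi_i-\pi_j)^+\ \text{ for all }(i,j)\in E.
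\]
Thus $\pi$ is constant on each strongly connected component of the residual graph. As in \cite{GGSV}, contract these components to obtain the acyclic Picard--Queyranne graph \cite{PQ}. Call an edge $(i,j)$ \emph{essential} if it is saturated and joins different components. Its share is $c_{ij}(\pi_i-\pi_j)$. All other edges always get zero.

Make each arc of the contracted graph a hard arc with $d=0$. Let the root be the component of $t$, and pin the component of $s$ at $1$ after adding the agent arcs below. The feasible potentials are exactly the optimal $\pi$.

For leximin, represent an essential edge $(i,j)$ by an agent arc $(j,i)$ with $d=0$ and $\tau=1/c_{ij}$. Its value is the share of the edge. It is parallel to a residual arc, so $H-o$ is acyclic, and Theorem~\ref{thm:potential} applies with $\bar\alpha=F$.

For leximax, use the agent arc $(i,j)$ instead. Its value is the negative of the share. All arcs of $H-o$ have length zero at $0$, so Theorem~\ref{thm:potential} applies with $\bar\alpha=0$.
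\end{proof}

\section{MST Game and Min-cost Branching Game}
\label{sec:mst}

Consider a system $B\xi=d$, $\xi\ge0$ with integer entries, where $(B\,|\,d)$ has no zero row and $B$ has no zero column. Its \emph{size} $L$ is the total number of binary digits of its non-zero entries. Optimizing a linear program amounts to solving such a system of proportional size, formed by the primal constraints, the dual constraints and the equality of the two objectives.

\begin{theorem}\label{thm:hard}${}^\dagger$
From a system $B\xi=d$, $\xi\ge0$ of size $L$ one can construct three undirected MST games, each with $O(L)$ vertices and edges and with integer costs of magnitude $O(L^2)$, such that the following hold.
\begin{enumerate}[label=(\roman*)]
\item In the first game, the imputation with all shares equal is in the Owen set if and only if the system is feasible.
\item The second game comes with an integer $Q$ and an agent $a_j$ for each variable $\xi_j$. If the system is feasible and $p$ is the leximin or the leximax Owen set imputation, then $\xi_j=2^{2L+1}(p(a_j)-6Q)$ is a solution.
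\item The third game has a designated agent. Any estimate of its leximin or leximax share with relative error at most $1/200$ decides whether the system is feasible.
\end{enumerate}
The constructions can be carried out in time $\widetilde O(L)$, and also in logarithmic space.
\end{theorem}

Let $\lambda_{\min}$ be the largest minimum share, and $\lambda_{\max}$ the smallest maximum share, over the Owen set. Each of them equals $\opt/n$ exactly when the equal split is in the Owen set. So (i) applies to computing these two values as well.

\subsection{Exact algorithms using linear programming}
\label{sec:exact}

We next give the reduction in the opposite direction.

\begin{lemma}\label{lem:compact}
An imputation $p$ is in the Owen set if and only if there are $f^v:V\to\R_+$ and $\ell^v:E\to\R_+$, for $v\in N$, with
\[
f^v(r)=0,\qquad f^v(v)=p(v),\qquad \ell^v(i,j)\ge f^v(i)-f^v(j)\ \text{ for }(i,j)\in E,\qquad \sum_{v\in N}\ell^v\le c.
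\]
\end{lemma}

\begin{proof}
Given an optimal $y$ with $p_y=p$, put $f^v(u)=\sum_{S\ni u,v}y(S,v)$, and let $\ell^v$ be the load of the variables $y(\cdot,v)$. Conversely, let $y(S,v)$ be the measure of the set of $\theta\in[0,p(v))$ for which $\{u:f^v(u)>\theta\}=S$. These level sets contain $v$ and avoid $r$. Together they put a load of at most $(f^v(i)-f^v(j))^+\le\ell^v(i,j)$ on $(i,j)$. So $y$ is feasible, $p_y=p$, and $|y|=p(N)=\opt$.
\end{proof}

\begin{theorem}\label{thm:strong}
For the min-cost branching game, Owen set membership can be tested with one LP of polynomial size, and the leximin and leximax Owen set imputations can be found with $O(n^2)$ such LPs. All three problems can be solved in strongly polynomial time.
\end{theorem}

\begin{proof}
Membership is Lemma~\ref{lem:compact}. For leximin, treat $p$ as a variable with $p(N)=\opt$, and suppose some shares have already been fixed at their correct values. Find the largest $\alpha$ such that all free shares can be at least $\alpha$. Then maximize each free share in turn, keeping all free shares at least $\alpha$. One of these maxima equals $\alpha$, since otherwise the average of the maximizers would contradict the choice of $\alpha$. The leximin imputation is feasible for these LPs, so it gives that agent $\alpha$. Fix this share and repeat. Leximax is symmetric.

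All constraint matrices have entries in $\{0,\pm1\}$. Tardos' algorithm \cite{Tar} solves an LP with a number of arithmetic operations polynomial in the size of its constraint matrix alone, on numbers of size polynomial in the input. Each round multiplies the common denominator of the right-hand sides by at most a subdeterminant of the matrix, and $0\le\alpha\le\opt$. So the numbers keep polynomial size over the $n$ rounds.
\end{proof}

LP feasibility is hard for P under logarithmic space reductions \cite{DLR}. Theorems~\ref{thm:hard} and~\ref{thm:strong} therefore give the following.

\begin{corollary}
Deciding whether the equal split is in the Owen set of an MST game is P-complete, even when the costs are written in unary.
\end{corollary}

\subsection{A combinatorial approximation scheme}

By Theorem~\ref{thm:hard}, computing $\lambda_{\min}$ or $\lambda_{\max}$ exactly is as hard as linear programming, and so is approximating an entire equitable imputation. We now show that the two values can be approximated combinatorially without leaving the Owen set.

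\begin{theorem}\label{thm:fptas}
Given a min-cost branching game with integer costs and $0<\eps<1$, one can compute optimal split duals $y$ and $y'$ with
\[
\min_v p_y(v)\ge(1-\eps)\lambda_{\min},\qquad \max_v p_{y'}(v)\le(1+\eps)\lambda_{\max}.
\]
The algorithm uses minimum cuts, min-cost branchings and multiplicative weight updates. Its number of operations is $\eps^{-2}$ times a polynomial in the input size and $\log(1/\eps)$.
\end{theorem}

\subsubsection{Repairing a nearly optimal dual}

Call a split dual $z$ \emph{extendable} if $z\le y$ for some optimal $y$. Feasibility alone does not guarantee this. The exact condition is the following.

\begin{lemma}\label{lem:extend}
A feasible $z$ is extendable if and only if $\ex_z(T)\le c(T)-\opt$ for every branching $T$. In that case an extension can be found by one min-cost branching computation.
\end{lemma}

\begin{proof}
If $z\le y$ with $y$ optimal, then $\ex_z(T)\le\ex_y(T)\le c(T)-\opt$ by \eqref{eq:weak}. Conversely, suppose the condition holds. Under the non-negative costs $c-\ell_z$, every branching $T$ costs $c(T)-|z|-\ex_z(T)\ge\opt-|z|$. Adding to $z$ an optimal split dual for these costs gives a feasible split dual of value at least $\opt$.
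\end{proof}

There are exponentially many conditions here, but we can enforce all of them by looking only at pairs of arcs.

\begin{lemma}\label{lem:repair}
Let $y$ be feasible and let $\gamma=\opt-|y|$. One can find an extendable $z\le y$ with $|y|-|z|\le\binom m2\gamma$ by making $\binom m2$ passes over the positive variables of $y$.
\end{lemma}

\begin{proof}
Take the unordered pairs $\{e,f\}$ of distinct arcs in any order. For each pair, decrease the variables $y(S,v)$ with $e,f\in\btd(S)$ by a total of $\gamma$; if their current sum is less than $\gamma$, set them all to zero. Let $z$ be the result. It is feasible, and the bound on $|y|-|z|$ is clear.

Let $T$ be a branching. If $\ex_z(T)=0$, the condition of Lemma~\ref{lem:extend} holds for $T$. Otherwise some $z(S,v)>0$ has two arcs $e,f$ of $T$ in $\btd(S)$. This variable survived the step for $\{e,f\}$, so that step removed the full amount $\gamma$. Every variable it decreased has coefficient at least $1$ in the excess of $T$. By \eqref{eq:weak},
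\[
\ex_z(T)\le\ex_y(T)-\gamma\le c(T)-|y|-\gamma=c(T)-\opt.\qedhere
\]
\end{proof}

\subsubsection{Meeting bounds on the shares}

We use the following result of Garg and K\"onemann \cite{GK}. Consider the LP $\max\{\sum_k\mu_k:\sum_k\mu_ka_k\le c,\ \mu\ge0\}$, with at most $m$ rows, $c>0$, and finitely many non-zero columns $a_k\ge0$. Suppose an oracle returns, for any $w\ge0$, a column minimizing $w\cdot a_k$. Then multiplicative weight updates find a feasible solution of value at least $1-\eta$ times the optimum with $O(m\eta^{-2}\log m)$ oracle calls. Only columns returned by the oracle are used.

\begin{lemma}\label{lem:box}
Let $0<\eps<1$, and let $X\subseteq\R_+^N$ be a box given by lower and upper bounds on each share. With $O(nm^5\eps^{-2}\log m)$ minimum cut computations and one min-cost branching computation, one can either report correctly that no Owen set imputation lies in $X$, or find an optimal $y^*$ such that $\|p_{y^*}-q\|_\infty\le\eps\cdot\opt$ for some $q\in X$.
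\end{lemma}

\begin{proof}
We may assume $\opt>0$. Call $S\subseteq N$ \emph{usable} if no arc of cost zero leaves it. A feasible split dual is supported on usable sets. Let $P$ be the polytope of imputations in $X$ that give zero to every agent lying in no usable set; these are the agents with a zero-cost path to $r$. If $P$ is empty, report that there is no solution.

An \emph{elementary} split dual is obtained by choosing a vertex $q$ of $P$ and a usable set $S_v\ni v$ for each $v$ with $q(v)>0$, and putting $y(S_v,v)=q(v)$. Consider the packing LP with a row for each arc of positive cost, whose columns are the load vectors of the elementary split duals.

Suppose $y$ is optimal and $p_y\in X$, so that $p_y\in P$. Pick a random vertex $q$ of $P$ with mean $p_y$. Independently, for each $v$ with $p_y(v)>0$, pick $S_v=S$ with probability $y(S,v)/p_y(v)$. The resulting elementary split dual has mean $y$. Hence the packing LP has optimum at least $1$.

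To implement the oracle, compute a minimum $v$--$r$ cut $S_v$ for each agent $v$ that lies in a usable set. Use capacities $w$, and infinite capacity on the arcs of cost zero. Then minimize $\sum_v q(v)\,w(\btd(S_v))$ over $P$ greedily: start from the lower bounds and raise the cheapest coordinates first.

Run the packing algorithm with $\eta=\eps/m^2$, and let $\mu$ be the value found. If $\mu<1-\eta$, report that there is no solution. Otherwise the same combination of elementary split duals is a feasible $y$ with $p_y=\mu q$ for some $q\in P$. Here $\mu\le1$ by \eqref{eq:weak}, and $\opt-|y|\le\eta\cdot\opt$. Apply Lemma~\ref{lem:repair} to get $z$, and Lemma~\ref{lem:extend} to get an optimal $y^*\ge z$.

Both $q$ and $p_{y^*}$ dominate $p_z$ and sum to $\opt$. So in each coordinate they differ by at most
\[
\opt-|z|\le\Bigl(1+\tbinom m2\Bigr)\eta\cdot\opt\le\eps\cdot\opt.\qedhere
\]
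\end{proof}

When $X$ is a single point, the lemma is an approximate membership test.

\subsubsection{From additive to relative error}

The error in Lemma~\ref{lem:box} is measured against $\opt$, which can be far larger than $\lambda_{\min}$. The next lemma shows that most of the cost can be assigned in advance.

\begin{lemma}\label{lem:scale}
Given $\lambda>0$, one min-cost branching computation yields a feasible $y^1$ such that the costs $c'=c-\ell_{y^1}$ have the following properties.
\begin{enumerate}[label=(\alph*),nosep]
\item $\opt(c')\le2n^3\lambda$.
\item If $y$ is optimal for $c'$, then $y^1+y$ is optimal for $c$.
\item If $\lambda_{\min}\ge\lambda$, then the Owen set for $c'$ has an imputation with all shares at least $\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $y^0$ be optimal for $c$ with at most $2n$ positive variables. Put $\kappa=n^2\lambda$, and define $y^1=(y^0-\kappa)^+$ and $y^2=\min\{y^0,\kappa\}$ coordinatewise. Then $y^2$ is feasible for $c'$. It is also optimal for $c'$, since adding a better solution to $y^1$ would exceed $\opt(c)$. So $\opt(c')=|y^2|=\opt(c)-|y^1|$ and $|y^2|\le2n\kappa$. This gives (a) and (b).

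For (c), take an optimal split dual for $c$ with all shares at least $\lambda$. Scale down each agent's variables to get $z$ with all shares equal to $\lambda$. Then $|z|=n\lambda$, and $z$ is extendable for $c$. We show that it is extendable for $c'$.

Consider an arc $e$. If $\ell_{y^1}(e)=0$, then $c'(e)=c(e)\ge\ell_z(e)$. Otherwise $c'(e)\ge\ell_{y^2}(e)\ge\kappa\ge|z|$. So $z$ is feasible for $c'$. Now consider a branching $T$. We have
\[
c'(T)-\opt(c')=c(T)-\opt(c)-\ex_{y^1}(T).
\]
If $\ex_{y^1}(T)=0$, this is at least $\ex_z(T)$ by Lemma~\ref{lem:extend}. Otherwise $T$ leaves at least twice a set on which $y^2$ has a variable equal to $\kappa$. Then \eqref{eq:weak} gives $c'(T)-\opt(c')\ge\ex_{y^2}(T)\ge\kappa=n|z|\ge\ex_z(T)$. So Lemma~\ref{lem:extend} applies to $z$ and $c'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fptas}]
We may assume $\opt>0$. We obtain the factors $(1+\eps)^2$ and $(1-\eps)/(1+\eps)$; replacing $\eps$ by $\eps/3$ then gives the theorem.

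\emph{Min-max.} We have $\opt/n\le\lambda_{\max}\le\opt$. For a guess $\lambda\ge\opt/n$, apply Lemma~\ref{lem:box} with $X=[0,\lambda]^N$ and accuracy $\eps/n$. A failure proves $\lambda_{\max}>\lambda$. A success gives an optimal split dual with all shares at most $(1+\eps)\lambda$. Binary search over the guesses $(1+\eps)^k\opt/n$, $k\ge0$, finds a success that is either the first guess or immediately follows a failure. This guess is at most $(1+\eps)\lambda_{\max}$.

\emph{Max-min.} We first show that $\lambda_{\min}>0$ implies $\lambda_{\min}\ge1/n^2$. Take an optimal $y$ with all shares positive. For each $v$ choose $S_v$ with $y(S_v,v)>0$, and let $z$ have the value $1/n^2$ on these $n$ variables and zero elsewhere. An arc loaded by $z$ has positive cost, hence cost at least $1\ge|z|$. If $\ex_z(T)>0$, then $\ex_y(T)>0$, so by \eqref{eq:weak} and integrality $c(T)-\opt\ge1=n|z|\ge\ex_z(T)$. Thus $z$ is extendable, as required.

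For a guess $\lambda$, compute $y^1$ and $c'$ by Lemma~\ref{lem:scale}. Apply Lemma~\ref{lem:box} to $c'$ with $X=[\lambda,\infty)^N$ and accuracy $\eps/(2n^3)$. By (c), a failure proves $\lambda_{\min}<\lambda$. After a success we add $y^1$; by (a) and (b) this gives an optimal split dual for $c$ with all shares at least $(1-\eps)\lambda$.

Use the guesses $(1+\eps)^k/n^2$, $k\ge0$. If the first one fails, then $\lambda_{\min}=0$ and any optimal split dual will do. Otherwise, since guesses above $\opt$ fail, binary search finds a success immediately followed by a failure. This guess exceeds $\lambda_{\min}/(1+\eps)$.
\end{proof}

\section{\texorpdfstring{$b$}{b}-Matching Game}
\label{sec:bmatch}

\begin{theorem}\label{thm:bmatch}
Both equitable Owen set imputations of the $b$-matching game can be found by a deterministic, combinatorial, strongly polynomial algorithm in time $O(n(m+n\log n)\log n)$.
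\end{theorem}

\begin{proof}
Max-weight $b$-matching is an uncapacitated min-cost flow problem. Orlin's algorithm \cite{Orl93} finds an optimal $b$-matching $x$ and an optimal dual $(u^\circ,v^\circ)$ within the stated time. A feasible dual is optimal if and only if it is tight on the edges used by $x$ and zero on the vertices that $x$ leaves unsaturated.

Add a root $o$, and write $u_i=u_i^\circ+\varphi_i$ for $i\in U$ and $v_j=v_j^\circ-\varphi_j$ for $j\in V$. Create the following hard arcs.
\begin{itemize}[nosep]
\item For each edge $(i,j)$, an arc $(j,i)$ with $d=u_i^\circ+v_j^\circ-w_{ij}\ge0$. Its slack is $u_i+v_j-w_{ij}$. If $x_{ij}>0$, then $d=0$, and we also add the arc $(i,j)$ with $d=0$.
\item For each $i\in U$, an arc $(o,i)$ with $d=u_i^\circ$, and for each $j\in V$, an arc $(j,o)$ with $d=v_j^\circ$. Their slacks are $u_i$ and $v_j$.
\end{itemize}
For leximin, add a parallel copy of each arc of the second kind as an agent arc, with $\tau=1/b_i$ or $\tau=1/b_j$. Its value is the share of the vertex. For leximax, reverse these copies and negate their $d$, which negates their values. Finally, pin each unsaturated vertex at $0$.

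The feasible potentials now correspond exactly to the optimal duals. Every arc of $H-o$ is hard and has $d\ge0$. So Theorem~\ref{thm:potential} applies, with $\bar\alpha$ equal to the weight of $x$ for leximin and $\bar\alpha=0$ for leximax.
\end{proof}

\begin{thebibliography}{LLPSU99}

\bibitem[DKK26]{DKK} M.~Dvo\v{r}\'ak, I.~Kakatelis and D.~Knop. Core stability recognition for minimum-cost spanning tree games: Parameterized perspective. arXiv:2609.18807, 2026.

\bibitem[DKZ22]{DKZ} M.~Ding, R.~Kyng and P.~Zhang. Two-commodity flow is equivalent to linear programming under nearly-linear time reductions. arXiv:2201.11587, 2022.

\bibitem[DLR79]{DLR} D.~Dobkin, R.~J. Lipton and S.~Reiss. Linear programming is log-space hard for P. \emph{Information Processing Letters} 8, 1979.

\bibitem[Edm67]{Edm} J.~Edmonds. Optimum branchings. \emph{J. Res. Nat. Bur. Standards} 71B, 1967.

\bibitem[FKFH97]{FKFH} U.~Faigle, W.~Kern, S.~P. Fekete and W.~Hochst\"attler. On the complexity of testing membership in the core of min-cost spanning tree games. \emph{Int. J. Game Theory} 26, 1997.

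\bibitem[Ful74]{Ful} D.~R. Fulkerson. Packing rooted directed cuts in a weighted directed graph. \emph{Math. Programming} 6, 1974.

\bibitem[GGSV24]{GGSV} R.~R. Gangam, N.~Garg, P.~Shahkar and V.~V. Vazirani. Equitable core imputations for max-flow, MST and $b$-matching games. arXiv:2403.06037, 2024.

\bibitem[GK07]{GK} N.~Garg and J.~K\"onemann. Faster and simpler algorithms for multicommodity flow and other fractional packing problems. \emph{SIAM J. Comput.} 37, 2007.

\bibitem[GTV25]{GTV} R.~R. Gangam, S.~Taherijam and V.~V. Vazirani. On the core of the $b$-matching game. arXiv:2502.01914, 2025.

\bibitem[Ita78]{Itai} A.~Itai. Two-commodity flow. \emph{J. ACM} 25, 1978.

\bibitem[KRS15]{KRS} R.~Kyng, A.~Rao and S.~Sachdeva. Fast, provable algorithms for isotonic regression in all $\ell_p$-norms. arXiv:1507.00710, 2015.

\bibitem[KRSS15]{KRSS} R.~Kyng, A.~Rao, S.~Sachdeva and D.~A. Spielman. Algorithms for Lipschitz learning on graphs. arXiv:1505.00290, 2015.

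\bibitem[LLPSU99]{LLPSU} A.~J. Lazarus, D.~E. Loeb, J.~G. Propp, W.~R. Stromquist and D.~H. Ullman. Combinatorial games under auction play. \emph{Games and Economic Behavior} 27, 1999.

\bibitem[LP26]{LP26} Strongly polynomial linear programming in $O(nm^2+m^{50})$ operations. Preprint, arXiv:2612.15390, 2026.

\bibitem[Meg83]{Meg} N.~Megiddo. Applying parallel computation algorithms in the design of serial algorithms. \emph{J. ACM} 30, 1983.

\bibitem[Orl93]{Orl93} J.~B. Orlin. A faster strongly polynomial minimum cost flow algorithm. \emph{Operations Research} 41, 1993.

\bibitem[Orl13]{Orl13} J.~B. Orlin. Max flows in $O(nm)$ time, or better. \emph{STOC}, 2013.

\bibitem[Owe75]{Owen} G.~Owen. On the core of linear production games. \emph{Math. Programming} 9, 1975.

\bibitem[PQ80]{PQ} J.-C. Picard and M.~Queyranne. On the structure of all minimum cuts in a network and applications. \emph{Math. Programming Study} 13, 1980.

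\bibitem[PW19]{PW} D.~Pr\r{u}\v{s}a and T.~Werner. Solving LP relaxations of some NP-hard problems is as hard as solving any linear program. \emph{SIAM J. Optim.} 29, 2019.

\bibitem[Tam91]{Tamir} A.~Tamir. On the core of network synthesis games. \emph{Math. Programming} 50, 1991.

\bibitem[Tar86]{Tar} \'E.~Tardos. A strongly polynomial algorithm to solve combinatorial linear programs. \emph{Operations Research} 34, 1986.

\bibitem[USO26]{USO26} Finding the sink of an acyclic unique sink orientation takes superpolynomial time. Preprint, arXiv:2612.37748, 2026.

\bibitem[Vaz24]{Vaz} V.~V. Vazirani. Fair core imputations for the assignment game: New solution concepts and efficient algorithms. arXiv:2402.11437.

\bibitem[Won84]{Wong} R.~T. Wong. A dual ascent approach for Steiner tree problems on a directed graph. \emph{Math. Programming} 28, 1984.

\end{thebibliography}

\appendix

\section{Deferred Proofs}
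\label{app:proofs}

We prove Theorem~\ref{thm:hard} in three steps. We first determine the Owen sets of a family of MST games, then rewrite a linear program as a packing system, and finally choose the costs.

\subsection{An MST game for every packing system}

Let $A\in\{0,1\}^{I\times J}$ have at least two ones in each column, and let $b\in\R_+^I$. Choose numbers $0\le C\le M$, and $K_j\ge M+\max_ib_i$ for $j\in J$. The undirected graph $G_0$ has a root $g$, a vertex $a$, vertices $u_i$ for $i\in I$, and vertices $v_j$ for $j\in J$. Its edges and their costs are
\[
c(ag)=C,\qquad c(u_ia)=M,\qquad c(u_ig)=M+b_i,\qquad c(v_ju_i)=K_j\ \text{ whenever }A_{ij}=1.
\]

\begin{lemma}\label{lem:gadget}
The Owen set of $G_0$ consists exactly of the vectors
\[
p(a)=t,\qquad p(u_i)=M+s_i,\qquad p(v_j)=K_j+\omega_j,
\]
where
\begin{equation}\label{eq:gadget}
\omega,s,t\ge0,\qquad A\omega+s\le b,\qquad \omega(J)+s(I)+t=C.
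\end{equation}
\end{lemma}

\begin{proof}
Call a branching \emph{standard} if it consists of $(a,g)$, all arcs $(u_i,a)$, and an arbitrary arc out of each $v_j$. In it, every agent uses a cheapest outgoing arc. So standard branchings are optimal, and $\opt=C+|I|M+\sum_jK_j$.

Let $y$ be optimal and suppose $y(S,v)>0$ for some $v$. Every standard branching leaves $S$ exactly once. There are two cases.
\begin{itemize}
\item Suppose $a\notin S$. Then $S$ contains at most one $u_i$. Each $v_j$ has at least two neighbours, so we can choose a standard branching in which the outgoing arc of every vertex of $S$ leaves $S$. Hence $S$ is a singleton.
\item Suppose $a\in S$. Then $(a,g)$ leaves $S$, so no other arc of any standard branching does. Hence, if $v_j\in S$, all neighbours of $v_j$ are in $S$.
\end{itemize}
Among these sets, therefore, only $\{u_i\}$ is left by $(u_i,a)$, and only $\{v_j\}$ is left by an arc out of $v_j$. Arcs of standard branchings have load equal to their cost. So $y(\{u_i\},u_i)=M$ and $y(\{v_j\},v_j)=K_j$, and the sets containing $a$ have total value $C$. Let $t$, $s_i$ and $\omega_j$ be the parts of this total that are paid by $a$, $u_i$ and $v_j$. By the second case, the load on $(u_i,g)$ is at least $M+s_i+(A\omega)_i$. This proves \eqref{eq:gadget}.

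Conversely, given \eqref{eq:gadget}, let $S_j=\{a,v_j\}\cup\{u_i:A_{ij}=1\}$ and put
\[
y(\{u_i\},u_i)=M,\quad y(\{v_j\},v_j)=K_j,\quad y(\{a\},a)=t,\quad y(\{a,u_i\},u_i)=s_i,\quad y(S_j,v_j)=\omega_j.
\]
Arcs out of $a$ have load at most $C\le M$. The arc $(u_i,a)$ has load $M$. The other arcs out of $u_i$ have load at most $M+s_i+(A\omega)_i\le M+b_i$, which is at most their cost. Arcs out of $v_j$ have load $K_j$. So $y$ is feasible, has value $\opt$, and gives the required shares.
\end{proof}

\begin{lemma}\label{lem:ops}
The following hold in any MST game.
\begin{enumerate}[label=(\alph*),nosep]
\item Attach a new agent $v'$ to an agent $v$ by an edge of cost zero. The new Owen set is obtained from the old one by dividing the share of $v$ arbitrarily between $v$ and $v'$.
\item Attach a new root $r$ to the old root $g$ by an edge of cost $R$, so that $g$ becomes an agent. The new Owen set consists of the vectors $p+z$, where $p$ is in the old Owen set, $p(g)=0$, and $z\ge0$ has total $R$.
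\end{enumerate}
\end{lemma}

\begin{proof}
(a) The optimal cost is unchanged. Both arcs between $v$ and $v'$ cost zero, so a set with a positive variable contains both vertices or neither. Such sets correspond to the sets of the old game and have the same outgoing arcs. The only new freedom is to assign to $v'$ a part of what $v$ paid.

(b) The optimal cost grows by $R$. In an optimal split dual, the sets containing $g$ all load $(g,r)$, so they have total value at most $R$. The other sets form a feasible split dual of the old game, so their total is at most the old optimum. Both bounds must be tight. Conversely, given $p$ and $z$, let each agent $v$ pay $z(v)$ on the set of all agents. Only $(g,r)$ leaves this set.
\end{proof}

\subsection{From linear programs to packing systems}

A \emph{simple system} has variables $x_k\in[0,\beta_k]$, $k=1,\dots,q$, where the $\beta_k$ are positive integers. It has one equation $x_{k_0}=\beta_{k_0}$, and its other equations have the form $x(P)=x(P')$ with $P$ and $P'$ disjoint. We write $Q=\sum_k\beta_k$.

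\begin{lemma}\label{lem:simple}
A system $B\xi=d$, $\xi\ge0$ of size $L$ can be rewritten as a simple system with all $\beta_k=1$, and with $O(L)$ variables and occurrences of variables. The simple system is feasible if and only if the original one is. It has variables $x_{j,0}$ such that each of its solutions gives a solution $\xi_j=2^{2L}x_{j,0}$.
\end{lemma}

\begin{proof}
Regard $-d$ as column $0$ of $B$, with $\xi_0=1$, so that the equations become homogeneous. Let $H_0=2L$. For $j\ge1$, let $H_j\le L$ be the largest number of binary digits of an entry in column $j$. For $0\le h\le H_j$, introduce variables $x_{j,h},x'_{j,h}\in[0,1]$ and the \emph{doubling chain}
\[
x_{j,h}=x'_{j,h},\qquad x_{j,h}+x'_{j,h}=x_{j,h+1}\quad(\text{the latter for }h<H_j).
\]
This forces $x_{j,h}=2^hx_{j,0}$. Add the equation $x_{0,2L}=1$, which forces $x_{0,0}=2^{-2L}$. Finally, write each row $\sum_{j\ge0}B_{ij}x_{j,0}=0$ in terms of the $x_{j,h}$ by expanding $|B_{ij}|$ in binary, and move the negative terms to the other side. The result is a simple system of total length $O(L)$, and each of its solutions gives a solution $\xi$ as stated.

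Conversely, suppose the original system is feasible. Every subdeterminant of $(B\,|\,d)$ is at most $\prod(1+|e|)\le2^L$ in absolute value, where the product is over all entries $e$. By Cramer's rule, a basic feasible solution has $\xi_j\le2^L$ for all $j$. Then $x_{j,h}=x'_{j,h}=2^{h-2L}\xi_j$ lies in $[0,1]$ and solves the simple system.
\end{proof}

We now turn a simple system into a packing system $A\omega\le b$, $\omega\ge0$. For each $k$, the vector $\omega$ has four coordinates: two \emph{literals} $x_k,\bar x_k$ and two \emph{probes} $w_k,\bar w_k$. Let $J_0$ be the set of literal columns and $J$ the set of all columns, so $|J_0|=2q$ and $|J|=4q$. For each $k$ we take the rows
\begin{equation}\label{eq:four}
x_k+\bar x_k\le\beta_k,\qquad w_k+\bar w_k\le\beta_k,\qquad w_k+\bar x_k\le\beta_k,\qquad x_k+\bar w_k\le\beta_k.
\end{equation}
We also take the row $\bar x_{k_0}\le0$, and for each equation $x(P)=x(P')$ the two rows
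\[
x(P)+\bar x(P')\le\beta(P'),\qquad x(P')+\bar x(P)\le\beta(P).
\]
Each column has at least two ones, and $\max_ib_i\le Q$. The following properties are immediate from the rows.
\begin{enumerate}[label=(P\arabic*)]
\item Every feasible $\omega$ has $\omega(J_0)\le Q$. If equality holds, then $\bar x=\beta-x$, and so $x$ solves the simple system.
\item Every feasible $\omega$ has $\omega(J)\le2Q$. If equality holds, then all rows \eqref{eq:four} are tight, so $x$ solves the simple system and $w=x$.
\item If $x$ solves the simple system, then $w=x$ and $\bar x=\bar w=\beta-x$ give a feasible $\omega$ with $\omega(J_0)=Q$ and $\omega(J)=2Q$.
\end{enumerate}

\subsection{Proof of Theorem~\ref{thm:hard}}

Build $G_0$ from this packing system. By Lemma~\ref{lem:ops}(a), replace each $u_i$ and each $v_j$ by a \emph{group} of agents, who may divide its share arbitrarily. Then add a new root by an edge of cost $R$, as in Lemma~\ref{lem:ops}(b). We use two choices of parameters.
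\[
\begin{array}{l|ccccc|cc}
 & C & M & K_j\text{ (literal)} & K_j\text{ (probe)} & R & \text{size of group }u_i & \text{size of group }v_j\\\hline
\text{Game 1} & 4Q & 4Q & 5Q & 5Q & 4qQ & 2 & 3\\
\text{Game 2} & 9Q & 10Q & 11Q & 12Q & (2q+5)Q & 1 & 2
\end{array}
\]
Both satisfy the assumptions of Lemma~\ref{lem:gadget}. An Owen set imputation is thus described by a solution $(\omega,s,t)$ of \eqref{eq:gadget}, a distribution $z$ of the cost $R$, and a division within each group.

\paragraph{Part (i).}
Game 1 has $2+2|I|+12q$ agents, and its total cost is $4qQ+4Q+4Q|I|+20qQ$. So the equal split charges $2Q$ to each agent.

Suppose it is in the Owen set. Each group $u_i$ pays $4Q=M$, so $s=0$. Agent $a$ pays $2Q$, so $t\le2Q$. Hence $\omega(J)=C-t\ge2Q$, and by (P2) the system is feasible.

Conversely, take $\omega$ from (P3), $s=0$ and $t=2Q$. Let $z$ charge $2Q$ to $g$ and $Q-\omega_j\ge0$ to each group $v_j$. These charges total $2Q+4qQ-2Q=R$. Dividing equally within each group gives the equal split.

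\paragraph{Part (ii).}
Assume the simple system is feasible. We prove the following claim about Game 2: in either equitable Owen set imputation, there is a solution $x$ of the simple system such that, for every $k$, both agents of the probe $w_k$ pay $6Q+x_k/2$. Part (ii) then follows from Lemma~\ref{lem:simple}, with $a_j$ an agent of the probe $w_k$ that belongs to the variable $x_{j,0}$.

Call $g$ and the $4q$ agents of the literal groups \emph{poor}. In any Owen set imputation, the total paid by the poor agents is at most
\begin{equation}\label{eq:poor}
R+22qQ+\omega(J_0)=(4q+1)\cdot6Q-\bigl(Q-\omega(J_0)\bigr).
\end{equation}
Equality holds exactly when $z$ charges only poor agents.

Define a reference imputation $p^\circ$ as follows. Take $\omega$ from (P3), $s=0$ and $t=7Q$. Let $z$ charge $6Q$ to $g$ and $Q-\omega_j$ to each literal group, for a total of $6Q+2qQ-Q=R$. Divide equally within groups. Under $p^\circ$, the poor agents pay $6Q$, the probe agents pay between $6Q$ and $6.5Q$, agent $a$ pays $7Q$, and each $u_i$ pays $10Q$.

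In either equitable imputation the two agents of a group pay the same, since otherwise there is an equalizing transfer between them.

\emph{Leximin.} By comparison with $p^\circ$, every agent pays at least $6Q$. By \eqref{eq:poor} and (P1), we get that $\omega(J_0)=Q$, that $x$ solves the simple system, and that $z$ charges only poor agents. In particular $a$ pays $t\le9Q$. If some $s_i$ were positive, lowering $s_i$ and raising $t$ would be an equalizing transfer from $u_i$ to $a$. So $s=0$, and $t=9Q-\omega(J)\ge7Q$.

Since $\bar x=\beta-x$, the rows \eqref{eq:four} give $w_k\le x_k$ and $\bar w_k\le\bar x_k$. Suppose $w_k<x_k$. Then both rows containing $w_k$ are slack, so we may raise $w_k$ and lower $t$. This is an equalizing transfer from $a$ to a probe agent, who pays at most $6.5Q$. Hence $w_k=x_k$, and each agent of this probe pays $6Q+x_k/2$.

\emph{Leximax.} Each $u_i$ pays at least $10Q$ in every Owen set imputation. By comparison with $p^\circ$, each $u_i$ pays exactly $10Q$ and every other agent pays at most $7Q$. So $s=0$ and $t\le7Q$, which gives $\omega(J)\ge2Q$. By (P2), $x$ solves the simple system and $w=x$.

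Suppose $z$ charges a positive amount to a probe group. Then by \eqref{eq:poor} some poor agent pays less than $6Q$, while the agents of that probe pay more than $6Q$. Moving a little of this charge to the poor agent is an equalizing transfer. So no probe group is charged, and again each agent of the probe $w_k$ pays $6Q+x_k/2$.

\paragraph{Part (iii).}
The linear program
\[
\max\{\theta:\ B\xi=\theta d,\ \xi\ge0,\ 0\le\theta\le1\}
\]
has optimum $1$ if the given system is feasible, and optimum $0$ otherwise. Write its primal-dual system in standard form, and let $L'=O(L)$ be its size. This system is always feasible, and in each of its solutions $\theta$ equals the optimum.

Apply Lemma~\ref{lem:simple} to it. Extend the doubling chain of $\theta$ up to $h=2L'$, with all bounds equal to $1$, so that its last variable equals $\theta$. Let $Z$ be the smallest power of two that is at least the number of variables so far. Extend the chain by $\log_2Z$ further steps, with the bound $2^{h-2L'}$ on both variables of step $h$. Since $\theta\le1$, the simple system stays feasible. Its last variable equals $Z\theta$ in every solution, and $Q\le Z+2(2+4+\dots+Z)\le5Z=O(L)$.

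Build Game 2 from this simple system. By the claim in part (ii), an agent of the probe $w_k$ of the last variable pays $6Q$ if the given system is infeasible. If it is feasible, this agent pays $6Q+Z/2\ge(1+\frac1{60})\,6Q$. Since $(1-\frac1{200})(1+\frac1{60})>1+\frac1{200}$, an estimate with relative error $1/200$ tells the two cases apart.

\paragraph{Size of the constructions.}
In all three games, $q$, $Q$, $|I|$ and the number of ones in $A$ are $O(L)$. So there are $O(L)$ vertices and edges, and the costs are $O(L^2)$. The edges can be listed by scanning the binary digits of the input with a constant number of $O(\log L)$-bit counters. This gives the time and space bounds and completes the proof. \qed

\end{document}
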